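\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pw}{\mathcal{P}W_r}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Span}{Span}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[A short proof of the Baranov--Belov criterion]
{A short proof of the Baranov--Belov criterion for synthesable spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

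\begin{abstract}
A.~Baranov and Yu.~Belov characterized the spectra of critical density which
determine a differentiation-invariant subspace of $C^\infty(\RR)$ uniquely:
polynomials must be dense, up to codimension one, in a weighted space of entire
functions. We give a short proof of their theorem. It needs neither de Branges
spaces nor the results on mixed exponential systems behind the original proof.
Its main tool is the division of Paley--Wiener functions by their distant zeros.
\end{abstract}

\maketitle


\section{Introduction and main result}

By a theorem of L.~Schwartz \cite{Sch}, a closed translation-invariant subspace
of the Fr\'echet space $C^\infty(\RR)$ can be recovered from its exponential
monomials. Closed subspaces which are invariant only under $D=d/dt$ (we call
them {\it $D$-invariant}) behave differently. For instance, if $I$ is a
nondegenerate closed interval, then
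$$
L_I=\{u\in C^\infty(\RR):\ u|_I=0\}
$$
is $D$-invariant and contains no exponentials. A.~Aleman and B.~Korenblum
\cite{AK} proved that the spectrum of $D$ on a $D$-invariant subspace $L$,
that is, the set of $\zeta$ for which $D-\zeta$ is not a bijection of $L$, is
either $\CC$ or a discrete, possibly empty, set $i\Lambda$ of eigenvalues. In
the latter case $L$ has a {\it residual interval}, the smallest $I$ with
$L_I\subset L$. They asked whether $L_I$ and the exponential monomials in $L$
together span a dense subspace of $L$.

For compact $I$ the answer is governed by the radius of completeness
$$
r(\Lambda)=\sup\big\{a:\ \{e^{i\lambda t}\}_{\lambda\in\Lambda}
\text{ is complete in } L^2(-a,a)\big\}.
$$
A.~Aleman, A.~Baranov and Yu.~Belov \cite{ABB} showed that it is positive if
$2r(\Lambda)<|I|$ and may be negative if $2r(\Lambda)=|I|$; see also the work
of N.~Abuzyarova \cite{Abu1}. The critical case was settled by Baranov and Belov
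\cite{BB}. Following them, we consider {\it simple} spectra, which means that
$e^{i\lambda t}\in L$ and $te^{i\lambda t}\notin L$ for $\lambda\in\Lambda$.

\begin{definition}
Let $\Lambda\subset\CC$ be discrete and $0<r(\Lambda)<\infty$. Call a
$D$-invariant subspace of $C^\infty(\RR)$ {\it admissible} if it has simple
spectrum $i\Lambda$ and residual interval $I=[-r(\Lambda),r(\Lambda)]$. The set
$\Lambda$ is {\it synthesable} if there is exactly one admissible subspace.
\end{definition}

Write $\cP$ for the set of polynomials and $\mathfrak{E}_0(W)$ for the space of
entire functions of zero exponential type which lie in $L^2(\RR,W\,dx)$, with
the norm of the latter space. Our aim is a new proof of the main theorem of
\cite{BB}.

\begin{theorem}[Baranov, Belov]
\label{main}
Suppose that $\Lambda\subset\CC$ is discrete and that the closed span of
$\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ has infinite codimension in
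$L^2(-r(\Lambda),r(\Lambda))$. For $\Lambda$ to be synthesable it is necessary
and sufficient that the following two conditions hold.
\begin{enumerate}
\item[(i)] The limit
\begin{equation}
\label{prod}
G(z)=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\ |\lambda|<R}
\Big(1-\frac{z}{\lambda}\Big)
\end{equation}
exists and is an entire function of exponential type.
\item[(ii)] $\cP\subset\mathfrak{E}_0(|G|^2)$, and the closure of $\cP$ has
codimension at most one in $\mathfrak{E}_0(|G|^2)$.
\end{enumerate}
\end{theorem}

As usual, convergence in \eqref{prod} is locally uniform, and $\lambda=0$
contributes the factor $z$. Both codimensions $0$ and $1$ occur
\cite[Section 6]{BB}.

The proof in \cite{BB} relies on the existence and ordering of de Branges
subspaces \cite{dB}, and on two papers of Baranov, Belov and A.~Borichev
\cite{BBB1,BBB2} about spectral synthesis in Hilbert spaces. It also includes a
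delicate construction of a smooth function separating two invariant subspaces.
Synthesable sets were studied further by Abuzyarova \cite{Abu2} by means of
principal submodules, and Aleman and A.~Bergman \cite{AB} carried the de Branges
space approach over to residual subspaces of more general operators. We are not
aware of another proof of Theorem \ref{main}.

The proof below uses only textbook facts, which are listed in Subsection
\ref{classical}. Its central observation is that if a Paley--Wiener function
$F$ has zeros $w$ and $w_n\to\infty$, then $F/(z-w)$ is the weak limit of
$$
(w-w_n)\,\frac{F}{(z-w)(z-w_n)}.
$$
So a closed subspace containing the quotients of $F$ by two linear factors also
contains the quotients by one. This explains the codimension one in (ii), and it
replaces the results of \cite{BBB1,BBB2} (Lemma \ref{key}). The separating
smooth function is supplied by the Krein--\v{S}mulian theorem. What remains of
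de Branges theory is reduced to two short lemmas, which we prove directly. For
sufficiency we do not have to distinguish between the two codimensions.

Several ingredients are borrowed. The passage to stable modules of entire
functions goes back to L.~Ehrenpreis and I.~F.~Krasichkov-Ternovskii \cite{KT},
and was developed for $C^\infty$ in \cite{Abu1}. Dividing out zeros to lower the
order of an annihilating distribution comes from \cite[Proposition 3.1]{AK}.
The use of the Hilbert space $\cH$ below and Lemma \ref{link} are taken from
\cite{BB}. Lemma \ref{least} is essentially a special case of de Branges'
ordering theorem (compare \cite{Mal}), and its proof combines two classical
devices, for which see \cite{dB} and \cite[Chapter VI]{Koo}. Lemma \ref{small}
adapts the finite-dimensional approximation scheme of N.~Aronszajn and
K.~T.~Smith \cite{AS}. The closest relatives of Lemma \ref{key} are
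\cite[Theorem 2.9]{BB} and the theorem of Belov and Borichev \cite{BeBo} that
a de Branges chain with spectrum $\mathbb{Z}$ has no two contiguous indivisible
intervals.

Section \ref{tools} collects the tools. Sufficiency is proved in Section
\ref{suff} and necessity in Section \ref{nec}.
\medskip
\\
{\bf Notations.} Throughout, $\Lambda$ satisfies the hypothesis of Theorem
\ref{main}, $r=r(\Lambda)\in(0,\infty)$ and $I=[-r,r]$. The symbols
$\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\RR)$. The Fourier transform of
a compactly supported distribution is $\hat\phi(z)=\phi(e^{izt})$. We write
$L^\perp$ for the annihilator of $L\subset C^\infty(\RR)$ and put
$\widehat{L^\perp}=\{\hat\phi:\phi\in L^\perp\}$. The indicator of an entire
function $f$ of exponential type is
$h_f(\theta)=\limsup_{\rho\to\infty}\rho^{-1}\log|f(\rho e^{i\theta})|$.
\bigskip


\section{Stable subspaces}
\label{tools}

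\subsection{Classical theory.}
\label{classical}
We use the following facts. For (A) see \cite[Section 7.3]{Hor} and \cite{Lev2},
for (B) and (C) see \cite{Lev2} and \cite[Chapters I, III, V]{Lev1}, and for (D)
see \cite[IV.6.4]{Schae}.
\smallskip

(A) The Fourier transforms of distributions supported in $I$ are the entire
functions with $|F(z)|\le C(1+|z|)^Ne^{r|\ima z|}$ for some $C,N$. The
transforms of functions in $L^2(I)$ form the space $\pw$ of entire functions of
type at most $r$ lying in $L^2(\RR)$. For $F\in\pw$ and $y\in\RR$,
$$
\|F(\cdot+iy)\|\le e^{r|y|}\|F\|,\qquad |F(z)|\le C_r\,e^{r|\ima z|}\|F\|.
$$
Hence weak, pointwise and locally uniform convergence agree for bounded
sequences in $\pw$.
\smallskip

(B) If $f\not\equiv0$ is of exponential type, then its type is $\max h_f$ and
$h_f(\theta)+h_f(\theta+\pi)\ge0$. An entire quotient of functions of
exponential type (of zero type) is of exponential type (of zero type).
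A function of zero type is a polynomial if it has finitely many zeros, and a
constant if it is bounded on a line.
\smallskip

(C) Let $G\not\equiv0$ be of exponential type and in $L^2(\RR)$, and so in the
Cartwright class. Then $G$ equals $ce^{i\alpha z}$, $\alpha\in\RR$, times the
product \eqref{prod} taken over its zeros. Moreover,
$h_G(\theta)=\sigma|\sin\theta|+\gamma\sin\theta$ with $\sigma\ge0$,
$\gamma\in\RR$, and $h_{Gf}=h_G+h_f$ for every $f$ of exponential type.
\smallskip

(D) A linear subspace of the dual of a separable Fr\'echet space is weak$^*$
closed if it contains the limits of its equicontinuous weak$^*$ convergent
sequences. This is the Krein--\v{S}mulian theorem, combined with the weak$^*$
metrizability of equicontinuous sets.

\subsection{Division by zeros.}
Put
$$
\cS=\{\hat\phi:\ \operatorname{supp}\phi\subset I,\ \ \hat\phi|_\Lambda=0\},
\qquad \cH=\cS\cap L^2(\RR).
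$$
Then $\cH$ is a closed subspace of $\pw$, and the hypothesis of Theorem
\ref{main} says that $\dim\cH=\infty$.

We call $w$ a {\it free zero} of $F\in\cS$ if $F/(z-w)\in\cS$. Thus the free
zeros, with their multiplicities, are the zeros which remain after each point
of $\Lambda$ has been removed once. Equivalently, $w$ is a free zero if
$\ell_w(F)=0$, where
$$
\ell_w(F)=F(w)\quad (w\notin\Lambda),\qquad \ell_w(F)=F'(w)\quad (w\in\Lambda).
$$
For every $F\in\cH$ and every free zero $w$ of $F$,
\begin{equation}
\label{div}
\Big\|\frac{F}{z-w}\Big\|\le e^{2r}\|F\|.
\end{equation}
Indeed, one of the lines $\ima z=\pm1$ lies at distance at least $1$ from $w$,
and by (A) moving to this line and back costs a factor $e^r$ each time.

\begin{definition}
A nonzero linear subspace $X\subset\cS$ is {\it stable} if $F/(z-w)\in X$
whenever $F\in X$ and $w$ is a free zero of $F$. It is a {\it module} if
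$zX\subset X$.
\end{definition}

Let $X$ be stable and $w\in\CC$. Dividing a nonzero element of $X$ by a power
of $z-w$, we find $F_w\in X$ with $\ell_w(F_w)=1$. The operator
\begin{equation}
\label{R}
R_wF=\frac{F-\ell_w(F)F_w}{z-w},\qquad F\in\cS,
\end{equation}
maps $X$ into $X$. If $X\subset\cH$, then $R_w$ is bounded on $\cH$ by
\eqref{div}. Consequently, {\it the closure of a stable subspace of $\cH$ is
stable.}
\bigskip


\section{Proof of Theorem \ref{main}: Sufficiency}
\label{suff}

\subsection{Preliminary steps.}
We first express both sides of Theorem \ref{main} in terms of $\cH$. These
reductions will serve for necessity as well.

\begin{lemma}
\label{link}
Let $G\in L^2(\RR)$ be an entire function of exponential type whose zeros are
simple and form the set $\Lambda$. Then $G_0=e^{i\gamma z}G\in\cH$ for some
$\gamma\in\RR$, and $\gamma=0$ if $G\in\cH$. For every $F\in\cS$ the quotient
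$F/G_0$ is of zero type, and $f\mapsto G_0f$ maps $\mathfrak{E}_0(|G|^2)$
isometrically onto $\cH$.
\end{lemma}

\begin{proof}
With $\sigma$ and $\gamma$ from (C), $h_{G_0}(\theta)=\sigma|\sin\theta|$. So
$G_0$ is the Fourier transform of a nonzero function in $L^2(-\sigma,\sigma)$
which annihilates all $e^{i\lambda t}$, whence $\sigma\ge r$. If $F\in\cS$ is
nonzero and $f=F/G_0$, then $h_f(\theta)\le(r-\sigma)|\sin\theta|$ by (C). Now
(B) shows that $\sigma=r$ and that $f$ is of zero type. If $G\in\cH$, then
$h_G(\pm\pi/2)=r\pm\gamma\le r$, so $\gamma=0$. Finally, if
$f\in\mathfrak{E}_0(|G|^2)$, then $G_0f$ is of type at most $r$ and lies in
$L^2(\RR)$, so $G_0f\in\cH$.
\end{proof}

In particular, if $G\in\cH$ has no free zeros, then
\begin{equation}
\label{fin}
\text{every $F\in\cS$ with finitely many free zeros belongs to $G\cP$.}
\end{equation}
By Lemma \ref{link} and the factorization in (C), conditions (i) and (ii)
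together are equivalent to the following one.
\begin{enumerate}
\item[(P)] {\it There is $G\in\cH$ without free zeros such that
$G\cP\subset\cH$ and $\dim(\cH\ominus\Clos G\cP)\le1$.}
\end{enumerate}
A real shift $\Lambda\mapsto\Lambda+a$ affects neither (P) nor synthesability
(multiply the subspaces by $e^{iat}$). So from now on we assume that
$0\notin\Lambda$.

\begin{proposition}
\label{dual}
1. If $L$ is admissible, then $J=\widehat{L^\perp}$ is a stable module and
$J\cap\cH$ is closed in $\cH$.

2. Let $J$ be a stable module such that $J\cap\cH$ is closed and nonzero. Then
$J=\widehat{L^\perp}$ for an admissible $L$. If $J\supset\cH$, then $J=\cS$.
\end{proposition}

\begin{proof}
We will use the identity
\begin{equation}
\label{mult}
\phi(u)=\psi(-iu'-wu),\qquad\text{where }\ \hat\phi=(z-w)\hat\psi.
\end{equation}

{\bf Step 1: Proof of statement 1.}
Since $L$ contains $L_I$ and all $e^{i\lambda t}$, we have $J\subset\cS$. By
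\eqref{mult}, $J$ is a module, and by Plancherel's theorem $J\cap\cH$ is
closed. If $w\notin\Lambda$, then $(-iD-w)L=L$, and \eqref{mult} shows that
a zero at $w$ can be divided out in $J$.

Now let $\lambda\in\Lambda$ be a free zero of $F\in J$. As
$te^{i\lambda t}\notin L$, there is $F_\lambda\in J$ with
$F_\lambda'(\lambda)=1$. For $w\ne\lambda$ close to $\lambda$ put
$c(w)=F(w)/F_\lambda(w)$. Then $(F-c(w)F_\lambda)/(z-w)\in J$. When
$w\to\lambda$, we have $c(w)\to0$, so these functions tend to $F/(z-\lambda)$
locally uniformly, with a common polynomial majorant on $\RR$. By Parseval's
formula the corresponding distributions converge on $C_0^\infty(\RR)$, and
hence, being supported in $I$, on $C^\infty(\RR)$. Thus $F/(z-\lambda)\in J$.
\medskip

{\bf Step 2: $J$ is weak$^*$ closed.}
Let $J$ be as in statement 2. Define $R=R_0$ by \eqref{R}, with
$F_0\in J\cap\cH$. Since $F=zRF+F(0)F_0$, a function $F\in\cS$ lies in $J$ if
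and only if $RF$ does. Since $F_0$ is bounded on $\RR$, the estimate
$F(x)=O(|x|^N)$, with an integer $N\ge0$, implies $R^{N+1}F(x)=O(1/|x|)$, and so
$R^{N+1}F\in\cH$. In particular, $J\supset\cH$ implies $J=\cS$.

Suppose that $\hat\phi_n\in J$, that $\{\phi_n\}$ is equicontinuous and that
$\phi_n\to\phi$ weak$^*$. Then $\hat\phi\in\cS$ and
$|\hat\phi_n(z)|\le C(1+|z|)^Ne^{A|\ima z|}$ with $A,C,N$ independent of $n$.
So $\hat\phi_n\to\hat\phi$ locally uniformly, and the functions
$R^{N+1}\hat\phi_n\in J\cap\cH$ are bounded in $\cH$ and converge to
$R^{N+1}\hat\phi$ pointwise, hence weakly. Therefore $R^{N+1}\hat\phi\in J$ and
$\hat\phi\in J$. By (D) and the bipolar theorem, $J=\widehat{L^\perp}$ for
$$
L=\{u\in C^\infty(\RR):\ \phi(u)=0\ \text{ whenever }\ \hat\phi\in J\}.
$$

{\bf Step 3: $L$ is admissible.}
Clearly $L$ is $D$-invariant and contains $L_I$ and all $e^{i\lambda t}$. The
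existence of the functions $F_w\in J$ shows that $te^{i\lambda t}\notin L$ for
$\lambda\in\Lambda$ and $e^{iwt}\notin L$ for $w\notin\Lambda$. Let
$w\notin\Lambda$, $F_w=\hat\phi_w$ and $u\in L$. Choose the solution of
$-iv'-wv=u$ for which $\phi_w(v)=0$. Each element of $J$ has the form
$cF_w+(z-w)\hat\psi$ with $\hat\psi\in J$, so $v\in L$ by \eqref{mult}. Hence
the spectrum is $i\Lambda$ and is simple. If the residual interval were shorter
than $I$, a nonzero element of $J\cap\cH$ would be the transform of an $L^2$
function which lives on an interval of length less than $2r$ and annihilates
all $e^{i\lambda t}$. This is impossible, since $r=r(\Lambda)$ and completeness
is not affected by translating the interval.
\end{proof}

A closed subspace is determined by its annihilator. Applying statement 2 to
$J=\cS$, we see that $\Clos(L_I+\Span\{e^{i\lambda t}\})$ is always admissible.
So $\Lambda$ is synthesable if and only if $\widehat{L^\perp}\supset\cH$ for
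every admissible $L$.

\subsection{The smallest stable subspace.}

\begin{lemma}
\label{least}
If $G\in\cH$ has no free zeros, then $G$ belongs to every closed stable
subspace $M$ of $\cH$.
\end{lemma}

\begin{proof}
We may assume that $G(0)=1$. Let $F$ be the element of least norm in
$\{F\in M: F(0)=1\}$. By Lemma \ref{link}, $F=Gf$ with $f$ of zero type. If $f$
had a nonreal zero $w$, then
$$
F(z)\,\frac{1-z\rea(1/w)}{1-z/w}
$$
would be an element of $M$ equal to $1$ at the origin and of smaller norm. So
the zeros $t_k$ of $f$ are real. In the Hadamard factorization
$f(z)=e^{az}\prod_k(1-z/t_k)e^{z/t_k}$ the number $a$ is real, because
$f(z)/\overline{f(\bar z)}$ is of zero type. Hence
\begin{equation}
\label{lower}
|f(iy)|^2=\prod_k\big(1+y^2/t_k^2\big)\ge1,\qquad y\in\RR.
\end{equation}

Take $h\in\cH\ominus M$ and consider the entire function
$$
\Psi(w)=\int_\RR G(x)\,\frac{f(x)-f(w)}{x-w}\,\overline{h(x)}\,dx .
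$$
By \eqref{div}, $|\Psi(w)|\le e^{2r}\big(\|F\|+|f(w)|\,\|G\|\big)\|h\|$, so
$\Psi$ is of zero type. If $t$ is a zero of $f$ of order $m$, then
$\Psi^{(j)}(t)=j!\,\big(F/(z-t)^{j+1},h\big)=0$ for $j<m$, since $M$ is stable.
Therefore $\Phi=\Psi/f$ is entire and of zero type. We have
$$
iy\,\Phi(iy)=\frac{1}{f(iy)}\int_\RR\frac{iy}{x-iy}\,F\bar h\,dx
-\int_\RR\frac{iy}{x-iy}\,G\bar h\,dx .
$$
By dominated convergence, \eqref{lower} and the equality $(F,h)=0$, this tends
to $(G,h)$ as $|y|\to\infty$. In particular $\Phi(iy)\to0$, so $\Phi\equiv0$
by (B). Hence $(G,h)=0$.
\end{proof}

\subsection{End of the proof of sufficiency.}
Assume (P). Let $L$ be admissible, $J=\widehat{L^\perp}$ and $M=J\cap\cH$. We
must show that $J\supset\cH$.

First, $M\ne\{0\}$. Indeed, a nonzero element of $J$ either lies in
$G\cP\subset\cH$ or, by \eqref{fin}, has infinitely many free zeros, and
dividing out enough of them brings it into $\cH$. So $M$ is a closed stable
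subspace, and $G\in M$ by Lemma \ref{least}. As $J$ is a module,
$G\cP\subset M$. Thus $M$ has codimension at most one in $\cH$.

Let $F\in\cH$. If $F$ has no free zeros, then $F\in G\cP\subset J$. If $F$ has
a free zero $w$, then some nontrivial combination $aF+bF/(z-w)$ lies in $M$.
Multiplying by $z-w$, we get $\big(a(z-w)+b\big)F\in J$, and so $F\in J$ by
stability. \qed
\bigskip


\section{Proof of Theorem \ref{main}: Necessity}
\label{nec}

\subsection{Key lemma.}

\begin{lemma}
\label{key}
Let $M$ be a closed stable subspace of $\cH$ containing every element of $\cH$
which has only finitely many free zeros. Let $J=M+zM+z^2M+\dots$ be the module
generated by $M$ \textup(the sums are finite\textup). Then
\begin{enumerate}
\item[(a)] $J$ is stable\textup;
\item[(b)] $F/(z-w)\in M$ whenever $F\in J\cap\cH$ and $w$ is a free zero of
$F$\textup;
\item[(c)] $M$ has codimension at most one in $J\cap\cH$. In particular,
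$J\cap\cH$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M_k=M+zM+\dots+z^kM$. Let $k\ge1$ and let $w$ be a free zero of
$F\in M_k$. Write $F=U+(z-w)V$ with $U\in M$ and $V\in M_{k-1}$. Then $w$ is
a free zero of $U$, and so
\begin{equation}
\label{down}
\frac{F}{z-w}=\frac{U}{z-w}+V\in M_{k-1}.
\end{equation}

(b) Let $F\in M_k\cap\cH$. We use induction on $k$. There is nothing to prove
if $F\in M$, which covers the case $k=0$. If $F\notin M$, then by hypothesis $F$
has free zeros $w_n\to\infty$, $w_n\ne w$. By \eqref{down},
$F/(z-w_n)\in M_{k-1}\cap\cH$, and $w$ is a free zero of this function. The
induction hypothesis gives
$$
\frac{F}{z-w}-\frac{F}{z-w_n}=(w-w_n)\,\frac{F}{(z-w_n)(z-w)}\in M .
$$
The functions $F/(z-w_n)$ tend to zero pointwise and are bounded in $\cH$ by
\eqref{div}. So they tend to zero weakly, and $F/(z-w)\in M$.

(c) Otherwise $J\cap\cH$ contains two linearly independent functions orthogonal
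to $M$. Some nonzero combination $h$ of them satisfies $\ell_i(h)=0$, that is,
has a free zero at the point $i$. By (b), $h/(z-i)\in M$, whence
$$
0=\ima\Big(\frac{h}{z-i},\,h\Big)=\int_\RR\frac{|h(x)|^2}{x^2+1}\,dx,
$$
a contradiction.
\end{proof}

\subsection{Small stable subspaces.}
The next lemma deals with the situation opposite to that of Lemma \ref{least}.

\begin{lemma}
\label{small}
Suppose that every nonzero element of $\cH$ has infinitely many free zeros.
Then for each $C>0$ there is a closed stable subspace $M\subset\cH$ such that
\begin{equation}
\label{big}
\|U\|\ge C|U(0)|,\qquad U\in M.
\end{equation}
\end{lemma}

\begin{proof}
Fix $F\in\cH$ with $F(0)=1$. We may assume that $C\ge\|F\|$. Let
$w_1,w_2,\dots$ be all the free zeros of $F$, repeated according to
multiplicity, and put $F_n=F\big/\prod_{k\le n}(1-z/w_k)$. Choose a polynomial
$p_n$ of the least possible degree such that
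$$
p_n(0)=1,\qquad \|p_nF_n\|\le C .
$$
Such polynomials exist, $\prod_{k\le n}(1-z/w_k)$ being one. By minimality,
\begin{equation}
\label{min}
\|qF_n\|\ge C|q(0)|\qquad\text{for }\ q\in\cP,\ \ \deg q<\deg p_n .
\end{equation}
Along a subsequence, $E_n=p_nF_n$ converges weakly, and so locally uniformly,
to some $E\in\cH$ with $E(0)=1$. Put
$$
X=\{\rho E:\ \rho\text{ is rational},\ \ \rho(\infty)=0,\ \ \rho E\in\cS\}.
$$
This is a subspace of $\cH$. It is nonzero, since $E$ has free zeros, and it is
obviously stable. Its closure $M$ is stable too, so it suffices to verify
\eqref{big} on $X$.

Let $U=EQ/P\in X$ be nonzero, where $P$ is monic, $P$ and $Q$ are coprime and
$\deg Q<\deg P$. The zeros of $P$, with multiplicities, are among the free
zeros of $E$. In any fixed disc $F_n$ has no free zeros for large $n$, so the
free zeros of $E_n$ in this disc are the zeros of $p_n$ there. Hence, by
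Hurwitz's theorem, for large $n$ the polynomial $p_n$ has a monic divisor $P_n$
such that $\deg P_n=\deg P$ and $P_n\to P$. The functions
$$
U_n=\frac{E_nQ}{P_n}=\frac{p_nQ}{P_n}\,F_n
$$
satisfy $\|U_n\|\ge C|U_n(0)|$ by \eqref{min}. They tend to $U$ locally
uniformly, by the maximum principle. Since the $E_n$ are uniformly bounded on
$\RR$, we also have $U_n(x)=O(1/|x|)$ uniformly in $n$. Thus
$\|U_n\|\to\|U\|$, and \eqref{big} follows.
\end{proof}

\subsection{End of the proof.}
Let $\Lambda$ be synthesable. By Proposition \ref{dual},
\begin{equation}
\label{all}
\text{a stable module $J$ contains $\cH$ if $J\cap\cH$ is closed and nonzero.}
\end{equation}
We deduce (P) by applying \eqref{all} three times.
\medskip

{\bf Step 1: $\cH$ contains a function $G$ without free zeros.}
If not, every nonzero element of $\cH$ has infinitely many free zeros. Take
$F\in\cH$ with $F(0)=1$ and a free zero $w$ of $F$, and put $U=F/(z-w)$. Let $M$
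be the subspace given by Lemma \ref{small} for some $C>\|U\|/|U(0)|$. Then
$U\notin M$. On the other hand, Lemma \ref{key} applies to $M$, its extra
hypothesis being vacuous. By (a), (c) and \eqref{all}, the module generated by
$M$ contains $F$. So $U\in M$ by (b), a contradiction.
\medskip

{\bf Step 2: $G\cP\subset\cH$.}
The space $G\cP$ is a stable module. If $z^NG\notin\cH$ for some $N$, then
$G\cP\cap\cH$ is nonzero and finite-dimensional, hence closed. By \eqref{all} it
coincides with $\cH$, whereas $\dim\cH=\infty$.
\medskip

{\bf Step 3: The codimension.}
The subspace $M=\Clos G\cP$ is stable, and by \eqref{fin} it satisfies the
hypothesis of Lemma \ref{key}. By \eqref{all}, the module generated by $M$
contains $\cH$. Now (c) gives $\dim(\cH\ominus M)\le1$. This proves (P), and with
it Theorem \ref{main}. \qed

\begin{remark}
It is noted in \cite{BB} that a finite codimension of the polynomials in (ii)
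can never exceed one. This too follows from Lemma \ref{key}. Let
$G\cP\subset\cH$, suppose that $M=\Clos G\cP$ has finite codimension $n$, and
let $J$ be the module generated by $M$. Any $F\in\cH\setminus M$ has distinct
free zeros $w_0,\dots,w_n$, and some nontrivial combination of the functions
$F/(z-w_j)$ lies in $M$. Clearing denominators, we get $PF\in J$ for a nonzero
polynomial $P$, so $F\in J$ by (a). Thus $J\supset\cH$, and $n\le1$ by (c).
\end{remark}


\begin{thebibliography}{99}

\bibitem{Abu1} N.~F. Abuzyarova, {\it Spectral synthesis for the
differentiation operator in the Schwartz space}, Math. Notes {\bf 102} (2017),
137--148.

\bibitem{Abu2} N.~F. Abuzyarova, {\it Synthesizable sequence and principle
submodules in Schwartz module}, Ufimsk. Mat. Zh. {\bf 12} (2020), 3, 11--21.

\bibitem{ABB} A. Aleman, A. Baranov, Yu. Belov, {\it Subspaces of $C^\infty$
invariant under the differentiation}, J. Funct. Anal. {\bf 268} (2015),
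2421--2439.

\bibitem{AB} A. Aleman, A. Bergman, {\it Invariant subspaces for generalized
differentiation and Volterra operators}, arXiv:2503.08443.

\bibitem{AK} A. Aleman, B. Korenblum, {\it Derivation-invariant subspaces of
$C^\infty$}, Comput. Methods Funct. Theory {\bf 8} (2008), 493--512.

\bibitem{AS} N. Aronszajn, K.~T. Smith, {\it Invariant subspaces of completely
continuous operators}, Ann. of Math. (2) {\bf 60} (1954), 345--350.

\bibitem{BB} A. Baranov, Yu. Belov, {\it Synthesizable
differentiation-invariant subspaces}, Geom. Funct. Anal. {\bf 29} (2019),
44--71; arXiv:1607.08392 (our numbering refers to the arXiv text).

\bibitem{BBB1} A. Baranov, Yu. Belov, A. Borichev, {\it Hereditary completeness
for systems of exponentials and reproducing kernels}, Adv. Math. {\bf 235}
(2013), 525--554.

\bibitem{BBB2} A. Baranov, Yu. Belov, A. Borichev, {\it Spectral synthesis in
de Branges spaces}, Geom. Funct. Anal. {\bf 25} (2015), 417--452.

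\bibitem{BeBo} Yu. Belov, A. Borichev, {\it On the chain structure in the
de Branges spaces}, arXiv:2112.03412.

\bibitem{dB} L. de Branges, {\it Hilbert Spaces of Entire Functions},
Prentice--Hall, Englewood Cliffs, 1968.

\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I}, Springer, Berlin, 1983.

\bibitem{Koo} P. Koosis, {\it The Logarithmic Integral I}, Cambridge University
Press, Cambridge, 1988.

\bibitem{KT} I.~F. Krasichkov-Ternovskii, {\it Invariant subspaces of analytic
functions. I. Spectral analysis on convex regions}, Math. USSR-Sb. {\bf 16}
(1972), 471--500.

\bibitem{Lev1} B.~Ya. Levin, {\it Distribution of Zeros of Entire Functions},
Transl. Math. Monogr. 5, AMS, Providence, RI, 1980.

\bibitem{Lev2} B.~Ya. Levin, {\it Lectures on Entire Functions}, Transl. Math.
Monogr. 150, AMS, Providence, RI, 1996.

\bibitem{Mal} B. Malman, {\it Nearly invariant subspaces of de Branges spaces},
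arXiv:1902.10450.

\bibitem{Schae} H.~H. Schaefer, {\it Topological Vector Spaces}, Grad. Texts in
Math. 3, Springer, New York, 1971.

\bibitem{Sch} L. Schwartz, {\it Th\'eorie g\'en\'erale des fonctions
moyenne-p\'eriodiques}, Ann. of Math. (2) {\bf 48} (1947), 857--929.

\end{thebibliography}
\end{document}
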